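\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\RR}{{\mathbb R}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cX}{{\mathcal X}}

\begin{document}

\title{Entropy of $cw$-expansive flows without cross-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arbieto, Cordeiro and Pacifico that a continuum-wise expansive flow has positive entropy when its compact metric phase space has dimension greater than one. The proof uses no cross-sections and no stable or unstable continua.
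\end{abstract}

\maketitle

\section{Introduction}

Expansive homeomorphisms go back to Utz \cite{Ut}, and their dynamics is closely tied to the dimension of the phase space. A compact metric space carrying one has finite dimension, by a theorem of Ma\~n\'e \cite{Ma}, and Fathi \cite{Fa} showed that the entropy is positive as soon as the dimension is. Kato \cite{Ka} obtained both conclusions for the larger class of \emph{continuum-wise expansive} homeomorphisms, which are only required to expand continua.

In continuous time one has to allow for reparametrizations of the orbits, as Bowen and Walters did in \cite{BW}. The usual way to control them is to pass to finite families of local cross-sections, as in the work of Keynes and Sears \cite{KS}. Arbieto, Cordeiro and Pacifico \cite{ACP} defined continuum-wise expansive ($cw$-expansive) flows and proved Kato's entropy theorem for them by this method. They translate $cw$-expansiveness to return maps, construct a stable or unstable continuum, introduce an entropy for pairs of families of sections, and count orbits using three nested pairs. Later, Arbieto and Rego \cite{AR} proved that $cw$-expansive pseudo-groups on locally connected spaces have positive geometric entropy. They apply this to $C^1$ flows on manifolds, through the holonomy of the orbit foliation and the comparison between geometric and topological entropy.

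Our aim is to prove the theorem of \cite{ACP}, in full generality, by working with the flow itself. We first recall the definitions from that paper.

Let $(M,d)$ be a compact metric space and let $X^t$ be a \emph{flow} on $M$, that is, a continuous action of $\RR$. For $I\subset\RR$ we write $X^I(x)=\{X^t(x);\ t\in I\}$. A \emph{continuum} is a nonempty compact connected set. For a continuum $A\subset M$ we use the following notation.
\begin{itemize}
\item $\cH(A)$ is the set of maps $\alpha$ that assign to each $y\in A$ a homeomorphism $\alpha(y)$ of $\RR$ fixing $0$, in such a way that $y\mapsto\alpha(y)(t)$ is continuous for each $t$, and $\alpha(x_\alpha)=id_\RR$ for some $x_\alpha\in A$.
\item For $\alpha\in\cH(A)$ and $t\in\RR$, $\cX^t_\alpha(A)$ is the continuum $\{X^{\alpha(y)(t)}(y);\ y\in A\}$.
\end{itemize}

\begin{defi}\label{d-cw}
We call $X^t$ \emph{$cw$-expansive} if each $\epsilon>0$ has a corresponding $\delta>0$ such that, for every continuum $A$ and every $\alpha\in\cH(A)$,
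$$\diam\cX^t_\alpha(A)<\delta\ \text{ for all } t\in\RR\quad\Longrightarrow\quad A\subset X^{(-\epsilon,\epsilon)}(x_\alpha).$$
\end{defi}

\begin{remark}
If several points of $A$ can play the role of $x_\alpha$, we may use any of them, since a change of point at worst doubles $\epsilon$.
\end{remark}

The result is the following.

\begin{thmA}[\cite{ACP}]
Every $cw$-expansive flow on a compact metric space of topological dimension greater than $1$ has positive topological entropy.
\end{thmA}

As in \cite{Ka,ACP,AR}, the plan is to stretch a continuum, cut it in two, and repeat. The use of the hyperspace of continua to bound the stretching time also comes from \cite{Ka}. Counting in both time directions at once is built into the pseudo-group entropy used in \cite{AR}, and it makes unstable continua unnecessary.

Two devices allow us to carry out this plan without cross-sections. First, we build reparametrizations from a single function on $M\times M$, given by the Tietze extension theorem. It replaces the projections onto Artigue's fields of cross-sections \cite{A1}, and it needs no property of a section. Second, we count points that remain separated when one of them is shifted by a bounded constant time. This kind of separation pulls back along reparametrizations with no loss in the constant, so it can be used in an induction. The argument bounds a time lag by continuity, a technique familiar from \cite{BW,Th}.

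Section \ref{s-basic} removes the fixed points. In Section \ref{s-transport} we construct the reparametrizations and use them to stretch continua. Section \ref{s-sep} deals with separated sets, and Theorem A is proved in Section \ref{s-main}.

\section{First properties of $cw$-expansive flows}\label{s-basic}

Apart from the Tietze theorem, we rely on three classical topological facts.
\begin{enumerate}
\item[(F1)] The set $\cC(M)$ of continua in $M$ is compact in the Hausdorff metric \cite[Chapter IV]{N}.
\item[(F2)] If $F$ is a proper closed subset of a continuum $A$, then each component of $F$ meets the boundary of $F$ in $A$ \cite[Chapter V]{N}.
\item[(F3)] If $\dim M>1$ and $r>0$, then $M$ contains a continuum of diameter at most $r$ and dimension greater than $1$.
\end{enumerate}
To obtain (F3), cover $M$ by finitely many closed sets of diameter at most $r$. A finite union of closed sets of dimension at most $1$ has dimension at most $1$ \cite[Theorem 1.5.3]{E}, so one of these sets, $Y$, has $\dim Y>1$. Hurewicz's inequality $\dim Y\le\dim Z+\sup_z\dim f^{-1}(z)$ holds for every continuous map $f:Y\to Z$ of compact metric spaces \cite[Theorem 1.12.4]{E}. Apply it to the projection of $Y$ onto its space of components, which is zero-dimensional.

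\begin{lemma}\label{l-fix}
Let $X^t$ be a $cw$-expansive flow on a continuum $M$ with more than one point. Then there is $a>0$ such that $X^t(x)\ne x$ for all $x\in M$ and $0<|t|\le a$.
\end{lemma}

\begin{proof}
Otherwise there are $x_n\to p$ and $0<t_n\to0$ with $X^{t_n}(x_n)=x_n$. The orbit of $x_n$ is $X^{[0,t_n]}(x_n)$, so $p$ is a fixed point. Let $\delta$ correspond to $\epsilon=1$, and let $U$ be the ball of radius $\delta/3$ about $p$. Take a closed neighborhood $V\neq M$ of $p$ such that $X^{[-2,3]}(x)\subset U$ for all $x\in V$.

Suppose that $s\mapsto X^s(x)$ is injective on $[-1,1]$ for some $x\in V$. We collapse the arc $A=X^{[0,1]}(x)$ as in \cite[Section 2]{ACP}, setting
$$\alpha(X^s(x))(t)=t-s\min\{|t|/2,1\},\qquad 0\le s\le1.$$
Then $\alpha\in\cH(A)$, with $x_\alpha=x$. The set $\cX^t_\alpha(A)$ lies in $U$ if $|t|\le2$ and is a single point if $|t|\ge2$. Hence $X^1(x)\in X^{(-1,1)}(x)$, contrary to injectivity.

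So the whole orbit of each $x\in V$ equals $X^{[0,2]}(x)$ and lies in $U$. Let $C$ be the component of $V$ containing $p$. Definition \ref{d-cw} with $\alpha\equiv id_\RR$ gives $C=\{p\}$, which contradicts (F2).
\end{proof}

\begin{remark}
On a disconnected space, regular orbits may accumulate on a fixed point. Take the origin together with the circles $|z|=1/n$ in the plane, the $n$-th circle being a periodic orbit of period $1/n$ (compare \cite[Section 2.3]{A2}). This flow is $cw$-expansive, because all but finitely many circles have period less than $\epsilon$. Thus Lemma 2.1 in the arXiv version of \cite{ACP} needs a further hypothesis, and for this reason we shall pass to a connected component of $M$.
\end{remark}

\section{Transport of continua}\label{s-transport}

From here until the proof of Theorem A, we assume that $X^t$ is $cw$-expansive and that
\begin{equation}\label{e-per}
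X^t(x)\neq x\qquad\text{for all } x\in M \text{ and } 0<|t|\le2.
\end{equation}
We fix a number $\delta>0$ that corresponds to $\epsilon=1$ in Definition \ref{d-cw}. By compactness, we can take it so small that
\begin{equation}\label{e-gap}
d(x,X^t(x))>2\delta\qquad\text{for all } x\in M \text{ and } 1\le|t|\le2.
\end{equation}
Distance across the orbits will be measured by the continuous function
$$\rho(x,y)=\min_{|s|\le1}d(x,X^s(y)),$$
which vanishes exactly when $y\in X^{[-1,1]}(x)$.

By \eqref{e-per}, the map $(s,y)\mapsto(X^s(y),y)$ is a homeomorphism from $[-1,1]\times M$ onto a closed subset of $M\times M$. The Tietze theorem therefore gives a continuous function $\tau:M\times M\to[-1,1]$ with
$$\tau(X^s(y),y)=s\qquad\text{for all } y\in M\text{ and }|s|\le1.$$
For $|t|\le2$ put
$$g_t(x,y)=d\big(X^t(x),\,X^{t+\frac{|t|}{2}\tau(x,y)}(y)\big).$$
Observe that $g_t(x,x)=0$, and that $g_{\pm2}(x,y)=0$ whenever $\rho(x,y)=0$. By compactness we can fix first $r\in(0,\delta)$, and then $c>0$, so that
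\begin{align}
d(x,y)\le r\ &\Longrightarrow\ g_t(x,y)\le\delta/3\ \text{ for all }|t|\le2,\label{e-r}\\
\rho(x,y)<c\ &\Longrightarrow\ g_{\pm2}(x,y)\le r/2.\label{e-c}
\end{align}

\begin{defi}
For $\gamma>0$, let $\cK(\gamma)$ be the set of continua of diameter at most $r$ that contain points $x,y$ with $\rho(x,y)\ge\gamma$. For $L>0$, an \emph{$L$-transport} of a continuum $A$ is a continuum $\cX^m_\alpha(A)$, where $\alpha\in\cH(A)$ and $m\in\RR$ satisfy
$$\diam\cX^t_\alpha(A)<\delta\quad\text{and}\quad|\alpha(y)(t)|\le L$$
for all $y\in A$ and all $t$ in the closed interval between $0$ and $m$.
\end{defi}

\begin{lemma}\label{l-stretch}
For every $\gamma>0$ there is $L>0$ such that each $A\in\cK(\gamma)$ has an $L$-transport in $\cK(c)$.
\end{lemma}

\begin{proof}
Given $x,y\in M$, define $u=u_{x,y}:\RR\to\RR$ recursively, moving away from the origin, by $u(0)=0$ and
\begin{equation}\label{e-u}
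u(n+t)=u(n)+t+\tfrac{|t|}{2}\,\tau\big(X^n(x),X^{u(n)}(y)\big)\qquad(n\in2\mathbb Z,\ |t|\le2,\ nt\ge0).
\end{equation}
This function is piecewise linear with slopes in $[\frac12,\frac32]$, so it is a homeomorphism. Each value $u_{x,y}(t)$ is continuous in $(x,y)$, and $u_{x,x}=id_\RR$. Hence, if $A$ is a continuum and $x\in A$, then $\alpha(y)=u_{x,y}$ defines an element of $\cH(A)$ with $x_\alpha=x$. Write $A_t=\cX^t_\alpha(A)$, and note that $X^t(x)\in A_t$. For $n$ and $t$ as in \eqref{e-u},
$$d\big(X^{n+t}(x),X^{u(n+t)}(y)\big)=g_t\big(X^n(x),X^{u(n)}(y)\big).$$
So, for such $n$ and $t$, \eqref{e-r} and \eqref{e-c} give:
\begin{enumerate}
\item[(i)] if $\diam A_n\le r$, then $\diam A_{n+t}<\delta$;
\item[(ii)] if $|t|=2$ and $\rho(X^n(x),z)<c$ for all $z\in A_n$, then $\diam A_{n+t}\le r$.
\end{enumerate}

Let $P\subset\cC(M)\times M$ be the set of pairs $(A,x)$ with $x\in A$, $\diam A\le r$ and $\max_{y\in A}\rho(x,y)\ge\gamma$. It is compact by (F1). For each pair in $P$ there is an even $n$ with $\diam A_n>r$. Indeed, otherwise (i) and $cw$-expansiveness would give $A\subset X^{(-1,1)}(x)$, so that $\rho(x,\cdot)=0$ on $A$. For fixed $n$, the condition $\diam A_n>r$ is open in $(A,x)$. Therefore there is $N>0$ such that $n$ can always be chosen with $|n|\le N$.

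Now let $A\in\cK(\gamma)$. Choose $x$ with $(A,x)\in P$, and an even $n$ of least modulus with $\diam A_n>r$. Then $0<|n|\le N$. Let $m$ be the even integer next to $n$ on the side of $0$. By minimality, $\diam A_k\le r$ for all even $k$ from $0$ to $m$. So (i) and the bound $|u_{x,y}(t)|\le2|t|$ show that $A_m$ is a $2N$-transport of $A$. Since $\diam A_n>r$, (ii) shows that $A_m\in\cK(c)$.
\end{proof}

\section{Separated sets for flows}\label{s-sep}

Let us recall Bowen's definition of entropy \cite{B}. Denote by $R(T,\gamma)$ the least cardinality of a set $F\subset M$ such that for each $x\in M$ some $e\in F$ satisfies $d(X^t(x),X^t(e))\le\gamma$ for all $t\in[0,T]$. The \emph{topological entropy} of the flow is
$$h(X^t)=\sup_{\gamma>0}\ \limsup_{T\to\infty}\frac1T\log R(T,\gamma).$$
For $T\ge0$ put
$$\rho_T(y,z)=\min_{|s|\le1}\ \max_{|t|\le T}\ d\big(X^t(y),X^{t+s}(z)\big),$$
so that $\rho_T\ge\rho_0=\rho$.

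\begin{defi}
A set $E\subset M$ is \emph{strongly $(T,\gamma)$-separated} if $\rho_T(y,z)\ge\gamma$ for all distinct $y,z\in E$.
\end{defi}

Taking $s=0$, we see that for such a set the orbits of any two points of $X^{-T}(E)$ are at least $\gamma$ apart at some time in $[0,2T]$. Consequently
\begin{equation}\label{e-span}
R(2T,\gamma/3)\ge\#E.
\end{equation}

\begin{lemma}\label{l-pull}
Let $0<\gamma\le\delta$ and let $B$ be an $L$-transport of $A$. If $B$ contains a strongly $(T,\gamma)$-separated set, then $A$ contains a strongly $(T+L,\gamma)$-separated set of the same cardinality.
\end{lemma}

\begin{proof}
Write $B=\cX^m_\alpha(A)$, and for $y\in A$ put $y'=X^{\alpha(y)(m)}(y)$. The map $y\mapsto y'$ sends $A$ onto $B$, so we can choose one preimage of each point of the given set. It remains to show that $\rho_{T+L}(y,z)<\gamma$ implies $\rho_T(y',z')<\gamma$.

Suppose then that, for some $|s|\le1$,
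\begin{equation}\label{e-close}
d\big(X^t(y),X^{t+s}(z)\big)<\gamma\qquad\text{for all }|t|\le T+L.
\end{equation}
Put $u=\alpha(y)$ and $v=\alpha(z)$, and consider the time lag $\sigma(t)=u(t)+s-v(t)$. Let $t$ lie between $0$ and $m$, and set $w=X^{v(t)}(z)$. The point $X^{u(t)}(y)$ is within $\delta$ of $w$, because both belong to $\cX^t_\alpha(A)$. By \eqref{e-close}, it is also within $\delta$ of $X^{u(t)+s}(z)=X^{\sigma(t)}(w)$. Hence $|\sigma(t)|\ne1$ by \eqref{e-gap}.

Since $\sigma$ is continuous and $|\sigma(0)|=|s|\le1$, it follows that $|\sigma(m)|<1$. Finally, for $|t|\le T$, \eqref{e-close} gives
$$d\big(X^t(y'),X^{t+\sigma(m)}(z')\big)=d\big(X^{t+u(m)}(y),X^{t+u(m)+s}(z)\big)<\gamma.$$
Thus $\rho_T(y',z')<\gamma$.
\end{proof}

\section{Positive entropy for $cw$-expansive flows}\label{s-main}

One more lemma is needed, to cut a stretched continuum in two.

\begin{lemma}\label{l-split}
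For all sufficiently small $\gamma>0$, every $B\in\cK(c)$ contains continua $B_0,B_1\in\cK(\gamma)$ such that $\rho(y,z)\ge\gamma$ whenever one of the points $y,z$ is in $B_0$ and the other is in $B_1$.
\end{lemma}

\begin{proof}
Consider triples $x,y,z\in M$ whose mutual distances are at most $\delta$. We first check that $\rho(y,z)=0$ implies $\rho(x,y)=\rho(x,z)$. Write $y=X^s(z)$ and $\rho(x,y)=d(x,X^t(y))$, with $|s|,|t|\le1$. Then
$$d(x,X^{t+s}(z))=\rho(x,y)\le\delta.$$
So $d(z,X^{t+s}(z))\le2\delta$, and \eqref{e-gap} forces $|t+s|<1$. Hence $\rho(x,z)\le\rho(x,y)$, and the opposite inequality follows by exchanging $y$ and $z$. By compactness, if $\gamma>0$ is small enough, all such triples satisfy
\begin{equation}\label{e-tri}
|\rho(x,y)-\rho(x,z)|\ge c/3\ \Longrightarrow\ \rho(y,z)\ge\gamma.
\end{equation}

Now let $B\in\cK(c)$, so that $\diam B\le r<\delta$. Take $x,x'\in B$ with $\rho(x,x')\ge c$, and define $f:B\to\RR$ by $f=\rho(x,\cdot)$. Let $B_0$ be the component of $\{f\le c/3\}$ containing $x$, and let $B_1$ be the component of $\{f\ge2c/3\}$ containing $x'$. By (F2), $f$ takes the values $0$ and $c/3$ on $B_0$, and the values $2c/3$ and $f(x')\ge c$ on $B_1$. So \eqref{e-tri} shows that $B_0,B_1\in\cK(\gamma)$. It also gives the required separation, since the values of $f$ on $B_0$ and on $B_1$ differ by at least $c/3$.
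\end{proof}

The three steps now fit together. Lemma \ref{l-stretch} takes a member of $\cK(\gamma)$ into $\cK(c)$, forwards or backwards in time. Lemma \ref{l-split} finds two members of $\cK(\gamma)$ inside it, and Lemma \ref{l-pull} brings their separated points back to the original continuum.

\begin{proof}[Proof of Theorem A]
By (F3), some component of $M$ has dimension greater than $1$. This component is compact and invariant. The restriction of the flow to it is $cw$-expansive and has no larger entropy, so we may assume that $M$ is connected.

Take $a$ from Lemma \ref{l-fix} and put $b=a/2$. The flow $X^{bt}$ has entropy $b\,h(X^t)$. It is again $cw$-expansive, as one sees by replacing $\alpha(y)$ with $t\mapsto b\,\alpha(y)(t/b)$ in Definition \ref{d-cw}. Passing to this flow, we may assume \eqref{e-per}. Let $\delta$, $r$ and $c$ be as in Section \ref{s-transport}.

By (F3) again, there is a continuum of diameter at most $r$ and dimension greater than $1$. It is not contained in any of the arcs $X^{[-1,1]}(x)$, so it belongs to $\cK(\gamma)$ for all small $\gamma$. Fix $\gamma\in(0,\delta]$ such that $\cK(\gamma)\neq\emptyset$ and Lemma \ref{l-split} applies. Let $L$ be given by Lemma \ref{l-stretch}.

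\begin{claim}
For each integer $k\ge0$, every $A\in\cK(\gamma)$ contains a strongly $(kL,\gamma)$-separated set with $2^k$ points.
\end{claim}

For $k=0$ a single point will do. Assume the claim for $k$, and let $A\in\cK(\gamma)$. Take an $L$-transport $B\in\cK(c)$ of $A$, and $B_0,B_1\subset B$ as in Lemma \ref{l-split}. Each $B_i$ contains a strongly $(kL,\gamma)$-separated set $E_i$ with $2^k$ points. Since $\rho_{kL}\ge\rho\ge\gamma$ between $B_0$ and $B_1$, the set $E_0\cup E_1$ is strongly $(kL,\gamma)$-separated and has $2^{k+1}$ points. Lemma \ref{l-pull} now gives the claim for $k+1$.

As $\cK(\gamma)$ is nonempty, the claim and \eqref{e-span} yield $R(2kL,\gamma/3)\ge2^k$ for all $k$. Therefore
$$h(X^t)\ge\frac{\log2}{2L}>0.\qedhere$$
\end{proof}

\end{document}
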